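\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Las}{\textsc{Las}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Directed Steiner Tree and the Lasserre Hierarchy:\\ A Local Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Rothvo\ss{} proved that $2\ell$ rounds of the Lasserre hierarchy
bring the integrality gap of the flow LP for \textsc{Directed Steiner Tree}
down to $O(\ell\log|X|)$ on graphs with $\ell$ levels and terminal set $X$.
We give a short, self-contained proof of this theorem, including its
algorithmic part, that needs only $\ell$ rounds. The main observation is that
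a \emph{single entry} of the lifted solution bounds from below the probability
that the rounding extends a given path to a given terminal. The bound follows
by induction from two LP constraints. We use no decomposition of the solution
into root-terminal paths, no second moment estimate and no result on
\textsc{Group Steiner Tree}.
\end{abstract}

\section{Introduction}

A linear relaxation of a $0/1$ problem can be strengthened mechanically:
multiply its constraints by products of variables, replace $x_i^2$ by $x_i$,
and treat each remaining product as a new variable. This idea underlies the
hierarchies of Sherali and Adams~\cite{SA} and of Lasserre~\cite{Las}. One of
their best known applications in approximation algorithms is
\textsc{Directed Steiner Tree}. Here we are given a digraph $G=(V,E)$ on $n$
nodes, costs $c:E\to\R_+$, a root $r$ and a set $X$ of at least two terminals.
We look for a cheapest edge set in which every terminal is reachable from $r$.

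An instance has \emph{$\ell$ levels} if $V$ is partitioned into
$V_0=\{r\},V_1,\dots,V_\ell=X$ and each edge leads from some $V_{j-1}$ to
$V_j$. Such instances matter because of the following height reduction, which
we use only to translate the main theorem to general graphs.

\begin{theorem}[\cite{Zel,CZ}]\label{thm:height}
Given an instance with optimum $OPT$ and an integer $\ell\ge1$, one can
construct in time polynomial in $\ell$ and the input size an $\ell$-level
instance with $|X|$ terminals and optimum $O(\ell|X|^{1/\ell})\cdot OPT$.
Its solutions can be mapped back efficiently without increasing the cost.
\end{theorem}

The flow LP has integrality gap $\Omega(\sqrt{|X|})$ even for a constant
number of levels~\cite{ZK}. Rothvo\ss~\cite{Rot} showed that $2\ell$ rounds of
Lasserre reduce the gap to $O(\ell\log|X|)$, which recovers the guarantees of
the greedy algorithm of Charikar et al.~\cite{Cha}. For related LPs, Friggstad
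et al.~\cite{Fri} obtained the same gap from $\ell$ rounds of Sherali--Adams,
and Pashkovich, Pozzi and Sanit\`a~\cite{PPS} recently gave the simplest
derivation that we know of.

The proofs in \cite{Rot} and \cite{PPS} follow a common plan. Let $y_P$ be the
lifted variable of a path $P$, and let $Q(e)$ and $Q(s)$ be the sets of paths
from $r$ that end with the edge $e$ and in the terminal $s$, respectively.
One first proves three families of inequalities,
\[
 \text{(A)}\ \sum_{P\in Q(e)}y_P\le y_{\{e\}},\qquad
 \text{(B)}\ \sum_{P\in Q(s)}y_P\ge1,\qquad
 \text{(C)}\ \sum_{P\in Q(s):\,P\supseteq P'}y_P\le y_{P'} .
\]
In \cite{Rot}, (B) and (C) come from the Decomposition Theorem of Karlin,
Mathieu and Nguyen~\cite{KMN}. In \cite{PPS}, each family has its own
level-by-level argument. Together they say that $(y_P)$ is a cheap fractional
\textsc{Group Steiner Tree} solution on the tree of all paths from $r$. This
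solution must then still be rounded. For that, \cite{Rot} carries out a second
moment argument, while \cite{PPS}, following \cite{Fri}, invokes the theorem
of Garg, Konjevod and Ravi~\cite{GKR}.

\subsection*{Our contribution}

We replace (B), (C) and the subsequent rounding analysis by one short
induction, Lemma~\ref{lem:success}. It follows a \emph{mixed} entry of the
lifted solution, which stands for the event ``the path $P$ is bought, and the
flow to $s$ uses its last edge''. Flow conservation and the capacity
constraints pass this entry on from $P$ to the one-edge extensions of $P$, so
we never have to sum over $r$-$s$ paths or to compare two of them. About the
hierarchy we need only that a positive semidefinite matrix has a nonnegative
diagonal.

The choice of this inductive quantity is what is new here. The algorithm,
including the final repetition and repair, is Rothvo\ss's adaptation of
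\cite{GKR}. We keep (A), and prove it by the telescoping argument
of~\cite{PPS}. Estimates for the survival probability of a random subtree are
classical~\cite{Lyo,Mar}, and induction on the height has been applied to the
rounding of \cite{GKR} before, for instance in~\cite[Section~6.2]{Guo}.

\section{The Lasserre Hierarchy}

We number the rounds as in \cite{Rot}. An equation counts as two inequalities.

\begin{definition}
For $K=\{x\in\R^d\mid Ax\ge b\}$, the set $\Las_t(K)$ consists of all vectors
$Y=(Y_I)_{I\subseteq[d],\,|I|\le2t+2}$ with $Y_\emptyset=1$ such that
\[
 \big(Y_{I\cup J}\big)_{|I|,|J|\le t+1}\succeq0
 \qquad\text{and}\qquad
 \Big(\sum_{i}a_iY_{I\cup J\cup\{i\}}-\beta Y_{I\cup J}\Big)_{|I|,|J|\le t}
 \succeq0
\]
for every row $a^Tx\ge\beta$ of $Ax\ge b$.
\end{definition}

\begin{lemma}\label{lem:mult}
Let $Y\in\Las_t(K)$, let $a^Tx\ge\beta$ be a row or a sum of rows of
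$Ax\ge b$, and let $|I|\le t$. Then
\begin{equation}\label{eq:mult}
 \sum_i a_iY_{I\cup\{i\}}\ \ge\ \beta Y_I .
\end{equation}
\end{lemma}
\begin{proof}
For a single row, this says that entry $(I,I)$ of the second matrix is
nonnegative. For several rows, add up.
\end{proof}

We refer to \eqref{eq:mult} as the inequality $a^Tx\ge\beta$
\emph{multiplied by $I$}.

\section{The linear program}

We work with the LP of \cite{Rot}. It has a capacity $y_e$ for each edge and a
flow $(f_{s,e})_{e\in E}$ for each terminal $s$. Let $\delta^+(v)$ and
$\delta^-(v)$ be the sets of edges that leave and enter $v$. The LP minimizes
$\sum_ec_ey_e$ over the polytope $K$ given by
\begin{align*}
 \sum_{e\in\delta^+(v)}f_{s,e}-\sum_{e\in\delta^-(v)}f_{s,e}
   &=\mathbf 1_{v=r}-\mathbf 1_{v=s}
   &&\forall s\in X,\ v\in V &&\text{(conservation)}\\
 f_{s,e}&\le y_e &&\forall s\in X,\ e\in E &&\text{(capacity)}\\
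 \sum_{e\in\delta^-(v)}y_e&\le1 &&\forall v\in V &&\text{(in-degree)}\\
 0\le y_e\le 1,\quad 0\le f_{s,e}&\le1
   &&\forall s\in X,\ e\in E &&\text{(bounds)}.
\end{align*}
Fix an $\ell$-level instance and some $Y\in\Las_t(K)$ with $t\ge\ell$. We will
only multiply by sets of size at most $\ell$, so Lemma~\ref{lem:mult} always
applies.

The variable $y_e$ has index $e$, and $f_{s,e}$ has index $(s,e)$. We identify
a path $P$ with its edge set and write $y_P:=Y_P$. The cost of $Y$ is
$c(Y):=\sum_ec_ey_{\{e\}}$. Multiplying the bounds by $I$ gives
\begin{equation}\label{eq:mono}
 0\le Y_{I\cup\{i\}}\le Y_I\qquad\text{for every index $i$ and all }|I|\le\ell .
\end{equation}

\section{The rounding algorithm}

A \emph{root path} is a path that starts in $r$. This includes the empty path,
which ends in $r$. We write $Pe$ for the path $P$ followed by the edge $e$.
One \emph{sample} is a random set $T$ of root paths, grown as follows.
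\begin{enumerate}
\item[(1)] Start with $T:=\{\emptyset\}$.
\item[(2)] Process each path $P\in T$ once. If $P$ ends in $v$, then for every
$e\in\delta^+(v)$ toss a fresh coin and put $Pe$ into $T$ with probability
$y_{Pe}/y_P$.
\end{enumerate}
A path with $y_P=0$ never enters $T$, and by \eqref{eq:mono} the ratios lie in
$[0,1]$. They telescope along a path, so every root path $P$ satisfies
\begin{equation}\label{eq:marginal}
 \Pr[P\in T]=y_P .
\end{equation}
We buy the union $E(T)$ of the paths in $T$.

\section{The analysis}

We show that a sample (i) costs at most $c(Y)$ in expectation, and
(ii) reaches any given terminal with probability at least $\frac1{\ell+1}$.

\subsection*{Bounding the cost from above}

\begin{lemma}\label{lem:cost}
For each edge $e$, the expected number of paths in $T$ with last edge $e$ is
at most $y_{\{e\}}$.
\end{lemma}
\begin{proof}
Let $S_i$ be the sum of $y_R$ over all paths $R$, starting anywhere, that have
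$i$ edges and last edge $e$. If such an $R$ starts in $u$, then the in-degree
constraint of $u$ multiplied by $R$ reads
$\sum_{e'\in\delta^-(u)}y_{R\cup\{e'\}}\le y_R$. Summing over $R$ gives
$S_{i+1}\le S_i$. If $e$ enters $V_j$, then by \eqref{eq:marginal} the
expectation in question is $S_j\le S_1=y_{\{e\}}$.
\end{proof}

Since $T$ is closed under taking prefixes, each edge of $E(T)$ is the last
edge of a path in $T$. Hence the lemma and the in-degree constraints yield
\begin{equation}\label{eq:cost}
 \E[c(E(T))]\le c(Y)\qquad\text{and}\qquad
 \E[|T|]\le1+\sum_{e\in E}y_{\{e\}}\le n .
\end{equation}

\subsection*{Bounding the success probability from below}

Fix a terminal $s$. For a root path $P$, define
\[
 q_P:=\Pr[\,T\text{ contains an $r$-$s$ path with prefix }P\,].
\]
We compare this probability with the entry
\[
 g_P:=Y_{P\cup\{(s,e')\}},\quad\text{where $e'$ is the last edge of $P$,}
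 \qquad g_\emptyset:=1 .
\]
By \eqref{eq:mono} we have $0\le g_P\le y_P$.

\begin{lemma}\label{lem:success}
If $P$ is a root path with $\ell-h$ edges, then $q_P\ge\frac{g_P}{h+1}$.
In particular, $T$ contains an $r$-$s$ path with probability
$q_\emptyset\ge\frac1{\ell+1}$.
\end{lemma}
\begin{proof}
We use induction on $h$. If $P$ ends in $s$, then $q_P=y_P\ge g_P$. So let $P$
end in $v\ne s$. We claim that
\begin{equation}\label{eq:local}
 g_P\ \le\sum_{e\in\delta^+(v)}Y_{P\cup\{(s,e)\}}
    \ \le\sum_{e\in\delta^+(v)}g_{Pe}.
\end{equation}
If $P=\emptyset$, the first inequality is conservation at $r$. Otherwise,
conservation at $v$ and nonnegativity give
$f_{s,e'}\le\sum_{e\in\delta^+(v)}f_{s,e}$ for the last edge $e'$ of $P$, and
we multiply this by $P$. The second inequality holds term by term: it is
$f_{s,e}\le y_e$ multiplied by $P\cup\{(s,e)\}$.

There is nothing to prove if $g_P=0$. This covers $h=0$, where the sums in
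\eqref{eq:local} are empty. So assume $h\ge1$ and $y_P\ge g_P>0$. Given
$P\in T$, the events that $T$ reaches $s$ through $Pe$, for $e\in\delta^+(v)$,
depend on disjoint sets of coins. They are therefore independent, with
probabilities $q_{Pe}/y_P$. By induction and \eqref{eq:local}, these
probabilities sum to at least $a:=g_P/(hy_P)$. Using $\exp(a)\ge1+a$ and
$g_P\le y_P$, we conclude that
\[
 q_P\ \ge\ y_P\big(1-\exp(-a)\big)\ \ge\ y_P\cdot\frac{a}{1+a}
 \ =\ \frac{g_P}{h+g_P/y_P}\ \ge\ \frac{g_P}{h+1}.\qedhere
\]
\end{proof}

It remains to repeat the experiment. The case $t=2\ell$ of the following
statement is the main theorem of \cite{Rot}.

\begin{theorem}\label{thm:main}
Given an $\ell$-level instance and $Y\in\Las_t(K)$ with $t\ge\ell$, one can
compute a random edge set $H$ that always connects $r$ to all terminals and
satisfies
\[
 \E[c(H)]\ \le\ \big(\lceil(\ell+1)\ln|X|\rceil+1\big)\cdot c(Y)
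 \ =\ O(\ell\log|X|)\cdot\sum_{e\in E}c_ey_{\{e\}} .
\]
In expectation, the algorithm reads $O(n^2\ell\log|X|)$ entries of $Y$ and
spends polynomial time otherwise.
\end{theorem}
\begin{proof}
Buy the edges of $N:=\lceil(\ell+1)\ln|X|\rceil$ independent samples. Then add
a shortest $r$-$s$ path for each terminal $s$ that no sample has reached.

By \eqref{eq:cost}, the samples cost at most $N\cdot c(Y)$ in expectation. By
Lemma~\ref{lem:success}, the expected number of terminals that they all miss
is at most $|X|\exp(-\frac{N}{\ell+1})\le1$. Each added path costs at most
$c(Y)$. Indeed, the singleton entries of $Y$ form a point of $K$, by
\eqref{eq:mult} with $I=\emptyset$. They thus contain a unit $r$-$s$ flow of
cost at most $c(Y)$, and this flow is an average of $r$-$s$ paths.

Finally, a sample has at most $n$ paths in expectation by \eqref{eq:cost}, and
processing a path takes at most $n$ queries and coin tosses.
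\end{proof}

An inclusion-minimal optimal solution is an arborescence. It gives a $0/1$
point $x\in K$, and $Y_I:=\prod_{i\in I}x_i$ is a point of $\Las_t(K)$ of the
same cost. So $\Las_t(K)$ is a relaxation, and for $t\ge\ell$ its integrality
gap is $O(\ell\log|X|)$.

The proof used only $Y_\emptyset=1$ and the inequalities \eqref{eq:mult} for
$|I|\le\ell$. Hence Theorem~\ref{thm:main} also holds for $\ell$ rounds of
Sherali--Adams applied to $K$, and a suitable $Y$ can be found by solving an
LP of size $n^{O(\ell)}$. With Theorem~\ref{thm:height}, we obtain an
$O(\ell^2|X|^{1/\ell}\log|X|)$-approximation for general digraphs in time
$n^{O(\ell)}$. A constant $\ell>1/\varepsilon$ gives the ratio
$O(|X|^\varepsilon)$ in polynomial time, and $\ell=\lceil\log_2|X|\rceil$
gives the ratio $O(\log^3|X|)$ in time $n^{O(\log|X|)}$.

\begin{remark}
Lemma~\ref{lem:success} does not rely on (C), even implicitly. Its proof never
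uses the in-degree constraints, whereas (C) is false without them. To see
this, buy every edge and route each flow along a single path. Then $y_P=1$ for
all $P$, so (C) fails for $P'=\emptyset$ as soon as there are two $r$-$s$
paths. Thus the two halves of the analysis are separate: the in-degree
constraints control the cost of a sample, and the flow constraints control its
success probability.
\end{remark}

\begin{thebibliography}{GKL{\etalchar{+}}19}
\small

\bibitem[CCC+99]{Cha}
M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha and M.~Li.
Approximation algorithms for directed Steiner problems.
\emph{J. Algorithms} 33(1):73--91, 1999.

\bibitem[CZ05]{CZ}
G.~C\u{a}linescu and A.~Zelikovsky.
The polymatroid Steiner problems.
\emph{J. Comb. Optim.} 9(3):281--294, 2005.

\bibitem[FKK+14]{Fri}
Z.~Friggstad, J.~K\"onemann, Y.~Kun-Ko, A.~Louis, M.~Shadravan and
M.~Tulsiani.
Linear programming hierarchies suffice for directed Steiner tree.
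\emph{IPCO}, 285--296, 2014.

\bibitem[GKL+19]{Guo}
X.~Guo, G.~Kortsarz, B.~Laekhanukit, S.~Li, D.~Vaz and J.~Xian.
On approximating degree-bounded network design problems.
arXiv:1907.11404, 2019.

\bibitem[GKR00]{GKR}
N.~Garg, G.~Konjevod and R.~Ravi.
A polylogarithmic approximation algorithm for the group Steiner tree problem.
\emph{J. Algorithms} 37(1):66--84, 2000.

\bibitem[KMN11]{KMN}
A.~Karlin, C.~Mathieu and C.~T. Nguyen.
Integrality gaps of linear and semi-definite programming relaxations for
knapsack. \emph{IPCO}, 2011.

\bibitem[Las01]{Las}
J.~B. Lasserre.
An explicit exact SDP relaxation for nonlinear 0-1 programs.
\emph{IPCO}, 293--303, 2001.

\bibitem[Lyo92]{Lyo}
R.~Lyons.
Random walks, capacity and percolation on trees.
\emph{Ann. Probab.} 20:2043--2088, 1992.

\bibitem[Mar98]{Mar}
P.~Marchal.
The best bounds in a theorem of Russell Lyons.
\emph{Electron. Commun. Probab.} 3:91--94, 1998.

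\bibitem[PPS26]{PPS}
K.~Pashkovich, M.~Pozzi and L.~Sanit\`a.
A simple path-based LP relaxation for directed Steiner tree.
arXiv:2603.02825, 2026.

\bibitem[Rot11]{Rot}
T.~Rothvo\ss.
Directed Steiner tree and the Lasserre hierarchy.
arXiv:1111.5473, 2011.

\bibitem[SA90]{SA}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull
representations for zero-one programming problems.
\emph{SIAM J. Discrete Math.} 3(3):411--430, 1990.

\bibitem[Zel97]{Zel}
A.~Zelikovsky.
A series of approximation algorithms for the acyclic directed Steiner tree
problem. \emph{Algorithmica} 18:99--110, 1997.

\bibitem[ZK02]{ZK}
L.~Zosin and S.~Khuller.
On directed Steiner trees. \emph{SODA}, 2002.

\end{thebibliography}
\end{document}
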